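\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\lioustab}{\mathcal{L}\mathrm{iou}^{\diamond}}
\newcommand{\weinstab}{\mathcal{W}\mathrm{ein}^{\diamond}}
\newcommand{\weincrit}{\mathcal{W}\mathrm{ein}^{\diamond}_{\mathsf{crit}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

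\title[Idempotency of $P$-flexibilization]{Idempotency of $P$-flexibilization by gluing and rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev, Sylvan and Tanaka proved that carving a regular Lagrangian disk out of $T^*D^n$ yields an idempotent object $A$ of the critical Weinstein $\infty$-category, so that $P$-flexibilization is a symmetric monoidal localization. We give a short direct proof. After one stabilization, explicit subcritical handle attachments and a deformation, $A\times A$ and $A\times T^*D^n$ are glued from the same two pieces, and the gluing maps differ by a rotation. The proof needs no h-principle, no control over the co-cores of $A$, and no comparison with the handle-by-handle model of $P$-flexibilization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work concerns the critical $\infty$-category
\[
\weincrit
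\]
of Lazarev, Sylvan and Tanaka~\cite{LST}, in which Weinstein sectors are considered up to stabilization, deformation and subcritical handles. Their main theorem says that taking the product with a certain sector $T^*D^n[P^{-1}]$ is an idempotent operation on $\weincrit$. We reprove this theorem, together with its extension to arbitrary regular Lagrangian disks, directly from the definitions.

\subsection{Background and motivation}
For $n\geq 5$ and a finite set of integers $P$, a construction of Abouzaid and Seidel~\cite{AS} turns Moore spaces into a union of disjoint regular Lagrangian disks $D_P\subset T^*D^n$. Lazarev and Sylvan~\cite{LS} showed that passing to
\[
T^*D^n[P^{-1}]:=T^*D^n\setminus D_P
\]
inverts $P$ in the wrapped Fukaya category. The functor $-\times T^*D^n[P^{-1}]$ is called \emph{$P$-flexibilization}. Its idempotency is a geometric form of the isomorphism $\mathbb Z[P^{-1}]\cong\mathbb Z[P^{-1}]\otimes\mathbb Z[P^{-1}]$.

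The proof in~\cite{LST}, which is the only one we know of, goes through a second model in which disks are carved from every critical handle. It shows that carving commutes with products up to subcritical handles, using a Weinstein version of the movie construction. It then matches the units of the two models by a swap, treating even and odd $n$ separately. Next it finds a presentation of the stabilized disk with exactly two co-cores; for a general regular disk this uses the h-cobordism theorem and Gromov's h-principle. It ends by cancelling handles along a parallel link. Of these steps we keep only a version of the swap.

\subsection{P-flexibilization is a localization}
Let $n\geq1$, and let $L\subset T^*D^n$ be a regular Lagrangian disk, or more generally a finite union of co-cores of a homotopic Weinstein structure, such as $D_P$. Put $A=T^*D^n\setminus L$. A small ball near $\partial D^n$ gives a proper inclusion $u\colon T^*D^n\to A$. See Section~\ref{sec:carving} for the definitions.

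\begin{theorem}[Lazarev--Sylvan--Tanaka]\label{thm:main}
The map
\[
\id_A\times u\colon A\times T^*D^n\longrightarrow A\times A
\]
is a sectorial equivalence up to stabilization and subcritical handle attachment. In particular, it is an equivalence in $\weincrit$.
\end{theorem}

The explicit form of the first assertion is the chain~\eqref{eq:chain}, which uses a single stabilization. As in~\cite{LST}, the categorical consequences are formal.

\begin{corollary}\label{cor:main}
The endofunctor $-\times A$ of $\weincrit$ is idempotent, with unit $\eta_Y=\id_Y\times u$. It is a symmetric monoidal localization onto its essential image, and $A$ is an $E_\infty$-algebra with unit $u$. This applies in particular to $A=T^*D^n[P^{-1}]$.
\end{corollary}

\begin{remark}
The comparison of the two models of $P$-flexibilization is a separate theorem of~\cite{LST}. We neither use it nor reprove it.
\end{remark}

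\subsection{Proof outline}
Let $X$ be $T^*D^n$ with a Weinstein structure for which $A\subset X$ is a subdomain. We build two sectors over an interval, whose slices from left to right are
\[
\begin{array}{lccccc}
W: & A\times X&\subset& X\times X&\supset& X\times A,\\[2pt]
W': & A\times T^*D^n&\subset& X\times T^*D^n&\supset& A\times T^*D^n.
\end{array}
\]
A handle of the middle slice sweeps out a Morse--Bott handle over a subinterval. Unless it survives to both ends, this handle has free boundary and is therefore subcritical. So up to subcritical handles, each sector is the stabilization of the \emph{intersection} of its two ends. This intersection is $A\times A$ for $W$, and $A\times T^*D^n$ for $W'$.

Now deform $X$ back to the standard $T^*D^n$ wherever nothing is being carved from it. Then $W$ and $W'$ have the same two halves, glued along $T^*(D^n\times D^n)$ by maps that differ by a quarter turn. Undoing the turn along the interval identifies them.

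\begin{remark}[Sources of the ideas]
Each half is a model of Sylvan's Viterbo sector~\cite{Syl}; see also~\cite[\S8.3]{GPS}. Sylvan used a gluing of sectors to show that Viterbo restriction is a homological epimorphism, and our description of $W'$ is a geometric counterpart of that fact. Isotoping the swap to the identity, and using an extra interval to separate carved disks, are ideas from~\cite[\S\S5.2, 6.4]{LST}. Using a quarter turn instead of the swap is the usual rotation trick of $K$-theory. The lemmas of Section~\ref{sec:background} are standard or are variants of results in~\cite{LST,LST2}, and we include their proofs. The new step is to replace $A\times A$ by $W$.
\end{remark}

\subsection{Conventions}
We write $D=D^n$ for the closed unit ball. Cotangent bundles carry their canonical forms unless we say otherwise, and $(t,\tau)$ are the coordinates on the cotangent bundle of an interval. Intervals are identified with $[0,1]$ affinely. A codimension zero embedding of compact manifolds has a \emph{cotangent lift}, which is proper and preserves the canonical forms. Two morphisms of an $\infty$-category are called \emph{isomorphic} if they are isomorphic as arrows in its homotopy category. In that case one is an equivalence if and only if the other is.

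\subsection*{Outline}
Section~\ref{sec:background} recalls the definitions and proves three general lemmas. Section~\ref{sec:cylinder} constructs the mapping cylinder of $A\subset X$. Section~\ref{sec:idempotency} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Liouville geometry background}\label{sec:background}

The definitions in this section follow~\cite[\S2]{LST}.

\subsection{Liouville and Weinstein sectors}
A \emph{Liouville sector} is an exact symplectic manifold with corners $(Y,\lambda)$ subject to two conditions. First, it has compatible \emph{collars}, that is, local splittings $(F\times T^*[0,1)^k,\lambda_F+p\,dq)$ along its boundary strata. Second, it has \emph{finite type}: there is a proper function $R\colon Y\to\mathbb R_{\geq0}$ with $ZR=R$ outside a compact set, where $Z$ is the Liouville field.

A (bordered) \emph{deformation} is a family $\lambda_s=\lambda+dH_s$, $s\in[0,1]$, that respects the collars and admits such a function $R$ on $Y\times[0,1]$. A map is \emph{strict} if it preserves Liouville forms. A \emph{strict proper inclusion} is a strict, proper, codimension zero embedding; its image may meet the boundary of the target.

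We check finite type by a standard criterion. Call a vector field \emph{trapping} if it is complete and there is one compact set in which every backward trajectory eventually remains. This property passes to products and to finite unions of invariant subsets.

\begin{lemma}\label{lem:trap}
A vector field $Z$ on $Y$, tangent to the boundary strata, is trapping if and only if there is a proper $R\geq 0$ with $ZR=R$ outside a compact set.
\end{lemma}

\begin{proof}
Given $R$, the flow is complete and a large sublevel set of $R$ traps every backward trajectory.

Conversely, let $\psi^r$ be the flow of $-Z$, and let $U$ be a relatively compact open neighborhood of the trapping set. By compactness there is an $r_0$ such that each point of $\overline U$ is carried into $U$ at some time in $[1,r_0]$. Hence $\psi^r(\overline U)$ lies in the compact set $Q=\psi^{[0,r_0]}(\overline U)$ for all $r\geq0$. Choose a compactly supported $b\colon Y\to[0,1]$ equal to $1$ on $Q$, and set
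\[
g=\int_0^\infty e^{-r}\,(b\circ\psi^r)\,dr .
\]
Every point has a neighborhood on which $b\circ\psi^r=1$ for all large $r$, so $g$ is smooth and positive. Moreover $Zg=b-g$, and $g\leq e^{-r}$ outside the compact set $\psi^{[-r,0]}(\supp b)$. Take $R=1/g$.
\end{proof}

Applied to $Y\times[0,1]$, the lemma also covers deformations.

A sector is \emph{Weinstein} if $Z$ is gradient-like for a function $\phi$ that splits along the collars and is Morse--Bott-with-corners. This means that near each critical point $\phi$ is, up to a constant, a sum of functions of single coordinates. Each summand is $\pm x^2$, or $0$, or vanishes for $x\leq0$ and has positive derivative for $x>0$.

We call the components of the zero set of $Z$ the \emph{handles}. They need not be points, as is already the case for a stabilization $Y\times T^*[0,1]$. The \emph{index} of a handle is the number of summands other than $+x^2$, and is at most $\frac12\dim Y$.

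\begin{definition}\label{def:handle}
A handle is \emph{subcritical} if its index is less than $\frac12\dim Y$, or if it has \emph{free boundary}, meaning boundary not contained in $\partial Y$.

A \emph{subdomain} $Y_0\subset Y_1$ is an open, flow-invariant subset of finite type. If $Y_1$ is Weinstein, then so is $Y_0$, and $Y_1$ is obtained by \emph{attaching} the handles outside $Y_0$. The subdomain is \emph{subcritical} if all of these handles are. They are attached \emph{away from} a subsector $E\subset Y_0$ if $E$ is closed in $Y_1$.
\end{definition}

The product of a subcritical handle with any handle is subcritical.

\begin{example}[{Compare~\cite[Example 11.12]{CE}}]\label{ex:T}
Fix, for the whole paper, a smooth function $f\colon[0,5]\to\mathbb R$ that vanishes outside $(2,4)$ and satisfies
\[
f'>0\text{ on }(2,3),\quad f'<0\text{ on }(3,4),\quad f''(3)<0,\quad |f''|\leq\tfrac12 .
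\]
For $a\in[0,1]$, let $T_a$ be $T^*[0,5]$ with the form $\tau\,dt-a\,d(\tau f')$. Its Liouville field
\[
af'\,\partial_t+\tau(1-af'')\,\partial_\tau
\]
is trapping, and is gradient-like for $C\tau^2+\epsilon af$ for any $C,\epsilon>0$. So $T_a$ is a Weinstein homotopy starting at the standard $T^*[0,5]$, fixed over $[0,2]\cup[4,5]$. The set $\{t<3\}$ is a subdomain of $T_1$.
\end{example}

\subsection{\texorpdfstring{The $\infty$-category}{The infinity-category} of stabilized sectors}
Let $\lambda_s=\lambda+dH_s$ be a deformation, parametrized to be constant near $s=0,1$. Its \emph{movie}~\cite{El} is the sector
\[
\bigl(Y\times T^*[0,1],\ \lambda+\sigma\,ds+dH\bigr),\qquad H(z,s)=H_s(z).
\]
The inclusions of its ends $(Y,\lambda_0)\times T^*[0,\epsilon]$ and $(Y,\lambda_1)\times T^*[1-\epsilon,1]$ are called \emph{movie inclusions}.

To define $\lioustab$, start with sectors and strict proper inclusions, identify each object and morphism with its product with $T^*[0,1]$, and invert the movie inclusions. The full subcategory of sectors admitting a Weinstein function is $\weinstab$.

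\begin{lemma}\label{lem:movie}
Strict proper inclusions $e_0,e_1$ are isomorphic in $\lioustab$ in each of the following cases.
\begin{enumerate}
\item They are the same map $e\colon E\to Y$, taken with the two ends of a deformation $\lambda+dH_s$ of $Y$ such that $H_s\circ e=0$.
\item They are joined by a \emph{strict isotopy}, that is, a smooth family of strict embeddings $e_s\colon E\to Y$ which is proper on $E\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the families constant near $s=0,1$. In case (1), $e\times\id$ is a strict proper inclusion of $E\times T^*[0,1]$ into the movie. In case (2),
\[
(z,s,\sigma)\longmapsto\bigl(e_s(z),\ s,\ \sigma-\lambda(\partial_se_s(z))\bigr)
\]
is a strict proper inclusion $E\times T^*[0,1]\to Y\times T^*[0,1]$. In both cases the map restricts over the two ends to the stabilizations of $e_0$ and $e_1$. The ends of its source and target are included by movie inclusions.
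\end{proof}

A strict proper inclusion with an inverse up to strict isotopy is a \emph{sectorial equivalence}. By (2), it is an equivalence in $\lioustab$.

\subsection{\texorpdfstring{The critical $\infty$-category}{The critical infinity-category}}

\begin{definition}\label{def:crit}
Consider the strict proper inclusions $E\to Y$ of Weinstein sectors that become movie inclusions after attaching, or after removing, subcritical handles away from $E$. As in~\cite[\S2.13]{LST}, the sector produced by this operation is taken up to Weinstein homotopy fixed on $E$. These inclusions and their composites are the \emph{subcritical morphisms}. Inverting them in $\weinstab$ gives $\weincrit$.
\end{definition}

\begin{lemma}\label{lem:sub}
Let $E\to Y_0$ be a strict proper inclusion of Weinstein sectors, and let $Y_1$ be obtained from $Y_0$ by attaching subcritical handles away from $E$. Then $E\to Y_0$ and $E\to Y_1$ are isomorphic in $\weincrit$.
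\end{lemma}

\begin{proof}
Let $V=(Y_0\times T_1)\cup(Y_1\times\{t<3\})$. By Lemma~\ref{lem:trap}, we have subdomains
\[
Y_0\times T_1\subset V\subset Y_1\times T_1 .
\]
Both are subcritical, because every handle outside $Y_0\times T_1$ has a subcritical factor. Consider the commuting diagram of strict proper inclusions
\[
\begin{tikzcd}
E\times T^*[0,1]\arrow{r}\arrow{d} & E\times T_1\arrow{d} & E\times T^*[4,5]\arrow{l}\arrow{d}\\
Y_1\times T^*[0,1]\arrow{r} & V & Y_0\times T^*[4,5].\arrow{l}
\end{tikzcd}
\]
The homotopy $T_a$ turns the top arrows into movie inclusions, so they are equivalences by Lemma~\ref{lem:movie}(1). It does the same to the bottom left arrow once $V$ is enlarged to $Y_1\times T_1$, and to the bottom right arrow once $V$ is reduced to $Y_0\times T_1$. So the bottom arrows are subcritical morphisms.
\end{proof}

\section{A mapping cylinder for carving}\label{sec:cylinder}

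\subsection{Carving out Lagrangian disks}\label{sec:carving}
The sector $T^*D\setminus L$ is defined in~\cite[\S\S4.1--4.2]{LST} from the following data.
\begin{enumerate}
\item[(C1)] A deformation $\lambda_s=p\,dq+dh_s$ of $T^*D$, with $h_0=0$ and with $dh_s=0$ over a closed collar of $\partial D$.
\item[(C2)] A Weinstein function $\phi$ for $\lambda_1$, and a finite set $\Pi$ of isolated zeros whose unstable manifolds, the \emph{co-cores}, have closed union $L$.
\end{enumerate}
A Lagrangian disk is regular exactly when it is a co-core after a Weinstein homotopy~\cite[Proposition 2.3]{EGL}, and this is how such data arise. The components of $D_P$ are regular disks lying over disjoint small balls, and their homotopies are performed simultaneously. We fix arbitrary data (C1) and (C2), and use nothing else about $L$.

\begin{notation}
Put $X_s=(T^*D,\lambda_s)$ and $X=X_1$, so that $X_0$ is the standard $T^*D$. Let $Z_X$ be the Liouville field of $X$, and write its zero set as $\Sigma\sqcup\Pi$. The carved sector is
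\[
A=X\setminus L .
\]
Every backward trajectory in $A$ tends to the compact set $\Sigma$, so $A$ is a subdomain of $X$. It is the completion of what remains after removing the handles $\Pi$.

Fix a round ball $B$ inside the collar of $\partial D$. The map $u\colon T^*D\cong T^*B\subset A$ is the cotangent lift of a positive homothety from $D$ onto $B$. After subtracting constants, we may assume that $h_s=0$ on $T^*B$.
\end{notation}

\subsection{The cylinder}
We need a sector that interpolates between $X$ and $A$, in which the handles $\Pi$ stop partway along the interval and all other handles run its full length.

\begin{proposition}\label{prop:M}
There is a Weinstein sector $(M,\Phi)$, whose underlying manifold is open in $X\times T^*[0,5]$, with the following properties.
\begin{enumerate}
\item Over $[0,2]$ it is the product $X\times T^*[0,2]$, and over $[4,5]$ it is the product $A\times T^*[4,5]$. On both parts $\Phi=\phi+C\tau^2$, for a constant $C>0$.
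\item Its zero set is $(\Sigma\times[0,5])\sqcup(\Pi\times[0,2])$, lying in $\{\tau=0\}$.
\item There is a strict embedding $j\colon A\times T^*[0,5]\to M$ onto a subdomain. It is the inclusion over $[0,2]\cup[4,5]$ and on $\Sigma\times[0,5]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trap} there is a relatively compact open set $N\subset A$ that every backward trajectory of $A$ enters and none leaves. It contains $\Sigma$. Choose $\rho\colon X\to[0,1]$ equal to $1$ near $\Pi$, with compact support disjoint from $\overline N$ and from the collar. Give $X\times T^*[0,5]$ the form and function
\[
\lambda_1+\tau\,dt-d\bigl(\tau\rho(x)f'(t)\bigr),\qquad
\Phi=\phi(x)+C\tau^2+\epsilon\rho(x)f(t).
\]
Near the boundary, and for $t\notin(2,4)$, these are the product form and $\phi+C\tau^2$. Define $v$ by $\iota_vd\lambda_1=d\rho$. The Liouville field is
\[
Z=Z_X-\tau f'v+\rho f'\,\partial_t+\tau(1-\rho f'')\,\partial_\tau .
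\]
Here $\frac12\leq1-\rho f''\leq\frac32$, and $x$ follows $Z_X$ outside the compact set $\supp\rho$. So $Z$ is trapping. Its zeros are the points where $\tau=0$, $Z_X=0$ and $\rho f'=0$.

We first check that $\Phi$ is a Weinstein function. Where $x\notin\supp d\rho$, the structure is locally the product of $(X,\phi)$ with the structure $T_a$ of Example~\ref{ex:T}, for $a=\rho(x)$. On the compact set $\supp d\rho$ there are no zeros of $Z_X$, so $Z_X\phi\geq\delta>0$ there. Since $v\rho=0$, on that set we have
\begin{align*}
Z\Phi&=Z_X\phi-\tau f'\,v\phi+\epsilon f\,Z_X\rho+\epsilon(\rho f')^2+2C\tau^2(1-\rho f'')\\
&\geq\delta-K|\tau|-\epsilon K+C\tau^2,
\end{align*}
with $K$ independent of $C$ and $\epsilon$. This is positive for small $\epsilon>0$ and large $C$.

Next, our form equals the product form on $N\times T^*[0,5]$. Every backward trajectory of the product $A\times T^*[0,5]$ enters this set, and none leaves it. Hence the inclusion of this set extends to a strict open embedding
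\[
j\colon A\times T^*[0,5]\to X\times T^*[0,5],
\]
defined by flowing backward into the set along the product field and then forward for the same time along $Z$. Both flows preserve $\{2<t<4\}$. They agree outside it, and also over the collar of $\partial D$. Thus $j$ preserves $\{2<t<4\}$, and it is the inclusion outside this set and near the boundary.

Finally, set
\[
M=\operatorname{im}(j)\cup\{t<3\}.
\]
This set is open, and it is invariant because $f'(3)=0$. The zeros in $\operatorname{im}(j)$ are $\Sigma\times[0,5]$, and the remaining zeros with $t<3$ are $\Pi\times[0,2]$. This gives (1)--(3), once we know that $M$ has finite type. The flow on $\operatorname{im}(j)$ is trapping, as it is conjugate to the product flow. Along a backward trajectory in $\{t<3\}$, the coordinate $t$ does not increase. Its limit points are zeros of $Z$, so it tends to the compact subset of $M$ listed in (2). Lemma~\ref{lem:trap} now applies.
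\end{proof}

We also need to deform the end $X$ of the cylinder to $X_s$.

\begin{construction}\label{con:Ms}
Choose $\chi\colon[0,2]\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ near $2$, and put $\alpha_s(t)=s+(1-s)\chi(t)$. Let $M_s$ be $M$ with its form over $[0,2]$ replaced by
\[
p\,dq+\tau\,dt+d\bigl(h_{\alpha_s(t)}(x)\bigr).
\]
Then $M_1=M$, and over $[0,1]$ the sector $M_s$ is the product $X_s\times T^*[0,1]$.

This family is a deformation. It respects the collars by (C1). Over $[0,2]$, the flow fixes $t$, moves $x$ by the Liouville field of $X_{\alpha_s(t)}$, and satisfies $\dot\tau=\tau+\partial_t h_{\alpha_s(t)}(x)$, so it is complete. In backward time $x$ is trapped in a compact set independent of $s$ and $t$, and therefore so is $\tau$. Over $[2,5]$ nothing has changed.
\end{construction}

\section{Idempotency of P-flexibilization}\label{sec:idempotency}

\subsection{Gluing two cylinders}
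Let $I=[-5,5]$, and let $M_s^-$ be the copy of $M_s$ over $[-5,0]$ obtained from $(t,\tau)\mapsto(-t,-\tau)$.

\begin{construction}
Gluing along $t=0$, define
\begin{align*}
W_s&=(M_s^-\times X_s)\cup(X_s\times M_s),\\
W'_s&=(M_s^-\times X_0)\cup(M_s\times X_0).
\end{align*}
We regard both as open subsets of $T^*D\times T^*D\times T^*I$, with coordinates $(x,y,t,\tau)$. Thus the cylinder has coordinates $(y,t,\tau)$ in the right half of $W_s$, and $(x,t,\tau)$ in the other three halves. Over $[-1,1]$ these sectors are the products
\[
X_s\times X_s\times T^*[-1,1]\qquad\text{and}\qquad X_s\times X_0\times T^*[-1,1],
\]
so the forms glue smoothly. Each half is invariant and trapping, uniformly in $s$. Hence $W_s$ and $W'_s$ are deformations of Liouville sectors.
\end{construction}

To keep track of the map $\id_A\times u$, put
\[
E=A\times T^*B\times T^*[-5,-4].
\]
Over $[-5,-4]$, the sectors $W_s$ and $W'_s$ are the products of $T^*[-5,-4]$ with $A\times X_s$ and $A\times X_0$. Since $h_s=0$ on $T^*B$, the inclusions of $E$ into $W_s$ and $W'_s$ are strict and proper for every $s$, and the primitives of both deformations vanish on $E$.

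\begin{proposition}\label{prop:handles}
The sectors $W_1$ and $W'_1$ are Weinstein. They are obtained from $A\times A\times T^*I$ and $A\times T^*D\times T^*I$, respectively, by attaching subcritical handles away from $E$.
\end{proposition}

\begin{proof}
Each half is a product of Weinstein sectors. On $X_0$ we use the function $|p|^2$ of a collared metric, whose only handle is $D$. By Proposition~\ref{prop:M}(1), the functions on the two halves agree near $t=0$. So $W_1$ and $W_1'$ are Weinstein.

On each half, take the product of $j$ with the inclusion $A\subset X$ in the case of $W_1$, and with the identity of $X_0$ in the case of $W_1'$. These maps are the literal inclusions for $|t|\leq2$ and for $|t|\geq4$. So they glue to subdomain embeddings
\[
A\times A\times T^*I\to W_1,\qquad A\times T^*D\times T^*I\to W'_1,
\]
which are the identity on $E$. By Proposition~\ref{prop:M}(2), the zeros of $W_1$ outside the subdomain are
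\[
\Pi\times\Sigma\times[-2,5],\qquad \Sigma\times\Pi\times[-5,2],\qquad \Pi\times\Pi\times[-2,2],
\]
and those of $W'_1$ are $\Pi\times D\times[-2,2]$. Every component of these sets has free boundary at $t=2$ or $t=-2$, and so is subcritical.
\end{proof}

\subsection{Rotating the gluing}

\begin{proposition}\label{prop:rotate}
There is a strict sectorial equivalence $F\colon W_0\to W'_0$ which is the identity on $E$.
\end{proposition}

\begin{proof}
Over $t\leq-1$ the two sectors coincide, and we let $F$ be the identity. Over $t\geq1$ we let $F$ be the strict isomorphism
\[
(x,y,t,\tau)\longmapsto(y,-x,t,\tau)
\]
from $X_0\times M_0$ to $M_0\times X_0$, where $-(q,p)=(-q,-p)$.

Over $[-1,1]$, both sectors are the standard $T^*(D\times D\times[-1,1])$. Regard $D\times D$ as a subset of $\mathbb C^n$ by $w=q_1+iq_2$. Let $\gamma\colon[-1,1]\to\mathbb C$ run along the segment from $1$ to $-i$, and be constant near the endpoints. The set $D\times D$ is convex and is preserved by multiplication by $\pm i$. Hence
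\[
\kappa_\gamma(w,t)=(\gamma(t)w,\ t)
\]
embeds $D\times D\times[-1,1]$ into itself. Its cotangent lift agrees with the two formulas above near $t=-1$ and $t=1$. This completes the definition of a strict proper inclusion $F$.

The conjugate path $\bar\gamma$ and the inverse isomorphisms over $|t|\geq1$ likewise define $G\colon W'_0\to W_0$. Both $GF$ and $FG$ are the identity over $|t|\geq1$, and are the lift of $\kappa_{|\gamma|^2}$ over $[-1,1]$. We have $0<|\gamma|\leq1$, with equality near the endpoints. So the lifts of $\kappa_{|\gamma|^{2r}}$, for $r\in[0,1]$, give strict isotopies from the identity to both composites.
\end{proof}

\subsection{Proof of idempotency}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have constructed a chain
\begin{equation}\label{eq:chain}
A\times A\times T^*I\ \subset\ W_1\ \leftrightsquigarrow\ W_0\ \xrightarrow{F}\ W'_0\ \leftrightsquigarrow\ W'_1\ \supset\ A\times T^*D\times T^*I .
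\end{equation}
The outer steps are subcritical handle attachments, the steps marked $\leftrightsquigarrow$ are deformations, and $F$ is a sectorial equivalence. Every term contains $E$ as a strict proper subsector, and every step fixes $E$.

The inclusion of $E$ into the first term is the stabilization of $\id_A\times u$, followed by a movie inclusion. The inclusion of $E$ into the last term is the product of $\id_A$ with the cotangent lift of $B\times[-5,-4]\subset D\times I$. It is a sectorial equivalence: identify the source with $D\times I$ by positive homotheties of the two factors, and interpolate linearly to the identity. This proves the first assertion.

By Lemma~\ref{lem:movie} and Proposition~\ref{prop:rotate}, the arrows $E\to W_1$ and $E\to W'_1$ are isomorphic in $\lioustab$. Hence they are isomorphic in the full subcategory $\weinstab$; the intermediate sectors need not be Weinstein. By Lemma~\ref{lem:sub} and Proposition~\ref{prop:handles}, the inclusions of $E$ into the two ends of~\eqref{eq:chain} are then isomorphic in $\weincrit$. The inclusion into the last term is an equivalence, so $\id_A\times u$ is an equivalence.
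\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Direct product gives $\lioustab$ a symmetric monoidal structure whose unit is the point~\cite{LST2}, and this restricts to $\weinstab$. The unit is equivalent to $T^*D$, since a disk and a cube embed in each other with composites isotopic to the identity. Taking the product with a Weinstein sector preserves movie inclusions and subcritical handles, and hence preserves subcritical morphisms. A localization at a class of morphisms with this property inherits the symmetric monoidal structure~\cite[Proposition 4.1.7.4]{HA}. So $\weincrit$ is symmetric monoidal.

By Theorem~\ref{thm:main} and symmetry, both $\id_A\times u$ and $u\times\id_A$ are equivalences. Therefore so are $\eta_{Y\times A}$ and $\eta_Y\times\id_A$ for every $Y$, which is idempotency. In other words, $u$ is an idempotent object in the sense of~\cite[\S4.8.2]{HA}. In any symmetric monoidal $\infty$-category, tensoring with an idempotent object is a localization compatible with the tensor product, and the object has a unique commutative algebra structure with the given unit~\cite[Propositions 4.8.2.4, 4.8.2.7, 4.8.2.9]{HA}.
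\end{proof}

\end{document}
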